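# A SHORT PROOF OF THE BOREL THEOREMS FOR THE CLASSICAL COMPACT SYMMETRIC SPACES

Claude

*Autonomous unpublished manuscript*

Collins and Stolz proved a central limit theorem for linear functionals $\operatorname{Re}\operatorname{Tr}(AV)$ of a uniformly distributed element $V$ of a classical compact symmetric space. We give one elementary proof for all ten symmetry classes. The functional is written as a sum of exchangeable terms, each depending on at most two Haar distributed columns, and this sum is compared with a sum carrying independent random signs. No integration formula on a group is needed. Along the way we correct the covariance stated for the chiral classes and the constants stated for the symplectic classes.

*AMS 2020 subject classifications.* Primary 60B20, 60F05; secondary 60B15, 60G09.
*Key words and phrases.* Random matrices, symmetric spaces, central limit theorem, exchangeability, random signs.

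## 1. Introduction.

Dyson [9] sorted random models of quantum time evolution into three families according to their symmetries. Mesoscopic physics has since enlarged the list to ten [1], one for each series of classical compact symmetric spaces. Collins and Stolz [7] showed that, in each family, linear combinations of the matrix entries become Gaussian as the matrices grow. The purpose of this note is to derive their result from two moment estimates for quadratic forms.

The circular orthogonal ensemble shows the whole idea. Here $V=gg'$, where $g$ is a Haar unitary matrix with columns $g_1,\dots,g_n$. For symmetric $A$,

$$X=\operatorname{Re}\operatorname{Tr}(AV)=\sum_{k=1}^n Y_k,\qquad Y_k=\operatorname{Re}(g_k'Ag_k).$$

Multiplying $g_k$ by $i$ preserves Haar measure and reverses the sign of $Y_k$ alone. Hence $\mathbb E e^{iX}=\mathbb E\prod_k\cos Y_k$, and the main task is to show that $\sum_kY_k^2$ is nearly constant. For this, an *upper* bound on $\mathbb E\,Y_1^2Y_2^2$ is enough. Given $g_1$, the vector $g_2$ is uniform on the unit sphere of $g_1^\perp$. The conditional variance of $Y_2$ is therefore proportional to the squared Hilbert–Schmidt norm of a quadratic form restricted to $g_1^\perp$. Restriction cannot increase this norm, and that gives the bound.

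The subject begins with Borel's theorem [3] on one coordinate of a random point of a sphere. D'Aristotile, Diaconis and Newman [8] treated all linear functionals on the orthogonal group, using the singular value decomposition, sign symmetry and a subsequence argument. The proof in [7] rests on the Weingarten calculus and cumulant estimates of [6], followed by ten variance computations. Other proofs are available for particular classes:

- for groups, by Stein's method [4, 10, 12], zonal polynomials [10] and Brownian motion [2];
- for the real and complex Grassmannians, by Stein's method [14].

Stein's method yields better rates than ours. We know of no proof besides [7] that covers all ten classes.

Several of our ingredients are borrowed. Sign symmetry was used for this problem in [8]. The closest argument we know is that of Tsou [15], who splits $\operatorname{Tr}(AgCg')$, for orthogonal $g$ and a cyclic permutation matrix $C$, into terms depending on two columns. He then checks the moment conditions of a martingale limit theorem by Weingarten asymptotics. Proposition 3.2 below is a variant of known limit theorems for exchangeable or sign-symmetric variables [5, 13], and its proof uses Hájek's comparison of sampling schemes [11]. Computing spherical moments from Gaussian ones is classical. What we add is a decomposition that works in every class, together with the restriction argument that replaces the evaluation of mixed moments.

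Section 2 states the theorems and compares them with [7]. Section 3 treats sums of quadratic forms in random columns, and Section 4 applies this to the ten classes.

## 2. Notation and statement of the main results.

Let $\mathbb K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and put $\beta=\dim_{\mathbb R}\mathbb K$. Scalars act on column vectors from the right. We write $A'$ for the transpose, $A^*$ for the adjoint, and $\operatorname{tr}A$ for the *real part* of the sum of the diagonal entries. Thus $\operatorname{tr}(AB)=\operatorname{tr}(BA)$ over all three fields. Matrix spaces are real Euclidean spaces with $\langle A,B\rangle=\operatorname{tr}(A^*B)$ and norm $\|\cdot\|$.

In [7], a quaternionic matrix $Z_1+Z_2\mathbf j$ is represented by the complex matrix $\left(\begin{smallmatrix}Z_1&Z_2\\-\overline Z_2&\overline Z_1\end{smallmatrix}\right)$, and $\operatorname{Tr}$ denotes the complex trace. We state the theorems in that normalization. So $\operatorname{Re}\operatorname{Tr}=\kappa\operatorname{tr}$, where $\kappa=2$ for $\mathbb H$ and $\kappa=1$ otherwise.

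Let $I_{p,q}=\operatorname{diag}(I_p,-I_q)$, where $p,q\ge1$ and $p+q=n$, and let $J_n=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$. The ten classes are described by the following data.

| Class | $\mathbb K$ | $\delta$ | $M$ | $g^\#$ | $\gamma$ |
|---|---|---|---|---|---|
| A, B/D, C | $\mathbb C,\mathbb R,\mathbb H$ | 1 | | | $\frac12,\ 1,\ \frac12$ |
| AI | $\mathbb C$ | 1 | $I_n$ | $g'$ | $1$ |
| CI | $\mathbb H$ | 1 | $\mathbf iI_n$ | $g^*$ | $1$ |
| AII, DIII | $\mathbb C,\mathbb R$ | 2 | $J_n$ | $g'$ | $\frac12,\ 1$ |
| AIII, BDI, CII | $\mathbb C,\mathbb R,\mathbb H$ | 1 | $I_{p,q}$ | $g^*$ | $1,\ 2,\ 1$ |

The first row contains the *group classes* and the last row the *chiral classes*. The last column equals $\kappa/\beta$ in the first row and $2\kappa/(\beta\delta)$ in the others.

Put $N=\delta n$, and let $g$ be Haar distributed on the unitary group of $\mathbb K^N$. In the group classes set $V=g$ and $W=\mathbb K^{N\times N}$. In the other classes set

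$$V=gMg^\#M^{-1},\qquad W=\{A\in\mathbb K^{N\times N}:MA^\#M^{-1}=A\}.$$

Then $V=g\theta(g)^{-1}$ for the Cartan involution $\theta(g)=M(g^\#)^{-1}M^{-1}$. These are the random matrices of [7] and the spaces listed in [7, Section 4]. (For CI, note that $\mathbf iI_n$ is represented by $iI_{n,n}$.) We have

$$M^\#=M^{-1}=\eta M,\tag{1}$$

with $\eta=-1$ for CI, AII, DIII and $\eta=1$ otherwise. By (1), $V^\#=\eta MgMg^\#$ and $M^2=\eta I$, so $V\in W$. Since the equation defining $W$ is preserved by inversion, also $V^*=V^{-1}\in W$.

In the chiral classes $M\in W$, and we let $W_0$ be the orthogonal complement of $M$ in $W$. In all other classes $W_0=W$. Let $P$ and $P_0$ be the orthogonal projections onto $W$ and $W_0$.

For $\nu=1,\dots,r$, let $A^{(\nu,n)}\in\mathbb K^{N\times N}$ be deterministic matrices with

$$\|P_0(A^{(\nu,n)})\|^2=O(n),\tag{2}$$

and let $T^{(n)}$ be the random vector with coordinates $\operatorname{Re}\operatorname{Tr}(A^{(\nu,n)}V)$.

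**THEOREM 1.** *Consider a class that is not chiral, assume (2), and put*

$$\Sigma^{(n)}_{\mu\nu}=\frac\gamma n\operatorname{Re}\operatorname{Tr}\big[P(A^{(\mu,n)})P(A^{(\nu,n)})^*\big].$$

*Then $T^{(n)}$ converges weakly if and only if $\Sigma^{(n)}$ converges. The limit is the centered Gaussian law with covariance $\lim\Sigma^{(n)}$.*

**THEOREM 2.** *Consider a chiral class with arbitrary $p=p(n)$ and $q=q(n)$, assume (2), and put*

$$t^{(n)}_\nu=\frac{p-q}{n}\operatorname{Re}\operatorname{Tr}\big[P(A^{(\nu,n)})M\big],\qquad
\Sigma^{(n)}_{\mu\nu}=\frac{4pq}{n^2}\,\frac\gamma n\operatorname{Re}\operatorname{Tr}\big[P_0(A^{(\mu,n)})P_0(A^{(\nu,n)})^*\big].$$

*Then $T^{(n)}$ converges weakly if and only if $t^{(n)}$ and $\Sigma^{(n)}$ converge. The limit is the Gaussian law with mean $\lim t^{(n)}$ and covariance $\lim\Sigma^{(n)}$.*

**REMARK 2.1.** These are Theorems 1 and 2 of [7], with the following adjustments.

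(i) In [7] it is assumed that $\|P(A^{(\nu,n)})\|^2/n$ has a positive limit, which implies (2). Convergence of single coordinates is the case $r=1$ above. Existence of the mixed limits is implicit in the covariance formula of [7]. It is needed for joint convergence, as $A^{(2,n)}=(-1)^nA^{(1,n)}$ shows.

(ii) The chiral covariance in [7] lacks the factor $4pq/n^2$ and has $P$ in place of $P_0$. In that form the statement is false. In class AIII, take $q=1$ and $A=MB$, with $B$ Hermitian, traceless and $\|B\|^2=n$. The hypotheses of [7] hold, but $\operatorname{Tr}(AV)=-2g_n^*Bg_n$ has second moment $4/(n+1)\to0$. The need for $P_0$ is seen from $A=M$, for which $\operatorname{Tr}(AV)$ is constant. For AIII and BDI, the correct normalization also appears in [14].

Being an equivalence, Theorem 2 covers every case in which the statement in [7] is true. For instance, the two covariance formulas agree in the limit if $p-q$ and all $\operatorname{Tr}[P(A^{(\nu,n)})M]$ are $o(n)$.

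(iii) For C, CI and CII, [7] gives $\gamma=1,4,4$, and its mean for CII is twice ours. This comes from $n^{-l}$ standing in place of $(2n)^{-l}$ in [7, (17)]. As checks, $\mathbb E(\operatorname{Tr}g)^2=1$ in class C while $\operatorname{Tr}I=2n$, and $\operatorname{Tr}(MV)=2(p-q)$ in class CII.

## 3. Quadratic forms in random columns.

Let $n\ge2$, and let $g,h$ be independent Haar distributed unitary matrices of size $N=\delta n$ over $\mathbb K$, with columns $g_k,h_k$. We consider blocks $w_1,\dots,w_n$ and a real quadratic form $Q$ of one of three types.

- **(I)** $\delta=1$, $w_k=g_k$, and $Q$ is arbitrary.
- **(II)** $\delta=1$, $w_k=(h_k,g_k)$, and $Q(x,y)$ is $\mathbb R$-bilinear.
- **(III)** $\delta=2$, $w_k=(g_k,g_{n+k})$, and $Q(x,y)$ is $\mathbb R$-bilinear with $Q(x,xa)=0$ for all $a\in\mathbb K$.

The blocks are exchangeable. They lie in the real Euclidean space $\mathcal E=\mathbb K^N$ or $\mathcal E=\mathbb K^{N\times2}$. Write $Q(z)=\langle z,Lz\rangle$ with $L$ a symmetric operator on $\mathcal E$, and let $\|L\|$ be its Hilbert–Schmidt norm. Put $Y_k=Q(w_k)$. We assume one of two conditions.

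- **(a)** For some $u\in\mathbb K$ with $|u|=1$, multiplying the last column of $z$ by $u$ reverses the sign of $Q(z)$. In this case set $X=\sum_{k\le n}Y_k$ and $\tau=1$.
- **(b)** $Y_1+\dots+Y_n=0$. In this case set $X=2\sum_{k\le p}Y_k$ and $\tau=4pq/n^2$.

Under (a), multiplying a column of $g$ by $u$ preserves Haar measure, so we may reverse the sign of any one $Y_k$ without touching the other blocks. Under (b), we use exchangeability of $w_2,\dots,w_n$ given $w_1$. We obtain

$$\mathbb E[Y_2\mid w_1]=0\ \text{ under (a)},\qquad \mathbb E[Y_2\mid w_1]=-\frac{Y_1}{n-1}\ \text{ under (b)}.\tag{3}$$

In both cases $\mathbb EY_1=0$ and $\mathbb EY_1Y_2\le0$.

Let $d=\beta\delta n$, and put $b_n=d(d+2)$, $d^2$ or $d(d-\beta)$ for types I, II or III, respectively. The letter $c$ denotes absolute constants.

**PROPOSITION 3.1.** *We have*

$$\mathbb EY_1^2=\frac{2\|L\|^2}{b_n},\qquad \mathbb EY_1^4\le15(\mathbb EY_1^2)^2,\qquad \mathbb EY_1^2Y_2^2\le\Big(1+\frac cn\Big)(\mathbb EY_1^2)^2.$$

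PROOF. Let $z$ be a standard Gaussian vector in $\mathcal E$. For types II and III write $z=(x,y)$, and let $y^\perp$ be the component of $y$ orthogonal to $x\mathbb K$. According to the type, define

$$w=\frac z{\|z\|},\quad\Big(\frac x{\|x\|},\frac y{\|y\|}\Big),\quad\Big(\frac x{\|x\|},\frac{y^\perp}{\|y^\perp\|}\Big),$$

$$\rho=\|z\|^2,\quad\|x\|\,\|y\|,\quad\|x\|\,\|y^\perp\|.$$

The length and direction of a standard Gaussian vector are independent. Given $x$, the vector $y^\perp$ is standard Gaussian in a space of real dimension $d-\beta$. Hence $w$ has the law of $w_1$, and

$$Q(z)=\rho\,Q(w),\qquad \rho\text{ is independent of }w,\qquad \mathbb E\rho^2=b_n.\tag{4}$$

In particular, $L$ has trace $\mathbb EQ(z)=\mathbb E\rho\,\mathbb EY_1=0$. Diagonalizing $L$ gives $Q(z)=\sum_j\lambda_j(\zeta_j^2-1)$ with independent standard normal $\zeta_j$. Therefore

$$\mathbb EQ(z)^2=2\|L\|^2,\qquad \mathbb EQ(z)^4=12\|L\|^4+48\sum_j\lambda_j^4\le15\,(2\|L\|^2)^2.$$

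The first two claims now follow from (4) and $\mathbb E\rho^4\ge b_n^2$.

Next fix $w_1$. Conditionally, $w_2$ is a block of the same type, with $n-1$ in place of $n$, in a subspace of $\mathcal E$. This subspace is $g_1^\perp$ for type I, $h_1^\perp\times g_1^\perp$ for type II, and $F\times F$ with $F=\{g_1,g_{n+1}\}^\perp$ for type III, where complements are taken over $\mathbb K$. Let $\Pi$ be the orthogonal projection onto it. Apply (4) to $\Pi z$, with radial factor $\tilde\rho$. Since $Q(\Pi z)$ has variance $2\|\Pi L\Pi\|^2$, we get

$$b_{n-1}\,\mathbb E[Y_2^2\mid w_1]=2\|\Pi L\Pi\|^2+\big(\mathbb E\tilde\rho\cdot\mathbb E[Y_2\mid w_1]\big)^2.$$

Now $\|\Pi L\Pi\|\le\|L\|$ and $(\mathbb E\tilde\rho)^2\le b_{n-1}$. Together with (3), this yields

$$\mathbb E[Y_2^2\mid w_1]\le\frac{b_n}{b_{n-1}}\,\mathbb EY_1^2+\frac{Y_1^2}{(n-1)^2}.$$

Multiply by $Y_1^2$ and take expectations. The third claim follows from the second and from $b_n/b_{n-1}\le1+c/n$. □

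**PROPOSITION 3.2.** *Let $v=n\,\mathbb EY_1^2$ and $\sigma^2=\tau v$. Then*

$$\big|\mathbb Ee^{iX}-e^{-\sigma^2/2}\big|\le c\,(\sigma+\sigma^3)(\tau n)^{-1/4}.$$

PROOF. Let $\varepsilon_1,\dots,\varepsilon_n$ be independent signs, independent of the blocks. Each equals $+1$ with probability $1/2$ under (a) and $p/n$ under (b), so each has variance $\tau$. Put

$$\tilde X=\sum_k(\varepsilon_k-\mathbb E\varepsilon_k)Y_k.$$

Under (a), $\tilde X$ has the law of $X$. Under (b), $\tilde X=2\sum_{k:\varepsilon_k=1}Y_k$. By exchangeability this has the law of $2\sum_{k\le K}Y_k$, where $K=\#\{k:\varepsilon_k=1\}$ has mean $p$ and variance $\tau n/4$. Since $\mathbb EY_1Y_2\le0$,

$$\mathbb E\Big(2\sum_{k\le K}Y_k-X\Big)^2\le\frac{4v}n\,\mathbb E|K-p|\le2\sigma^2(\tau n)^{-1/2}.$$

So in both cases

$$|\mathbb Ee^{iX}-\mathbb Ee^{i\tilde X}|\le\sqrt2\,\sigma(\tau n)^{-1/4}.\tag{5}$$

The variable $\varepsilon_k-\mathbb E\varepsilon_k$ and a centered Gaussian of variance $\tau$ have the same first two moments. Their third absolute moments are at most $2\tau$. By Taylor's formula, their characteristic functions at $y$ differ by at most $\tau|y|^3$.

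Put $S=\sum_kY_k^2$, so that $\mathbb ES=v$. Condition on the blocks and replace the $n$ factors of the characteristic function of $\tilde X$ one at a time. This gives

$$\big|\mathbb Ee^{i\tilde X}-e^{-\sigma^2/2}\big|\le\tau n\,\mathbb E|Y_1|^3+\big|\mathbb Ee^{-\tau S/2}-e^{-\tau v/2}\big|\le\tau n\,\mathbb E|Y_1|^3+\frac\tau2\,\mathbb E|S-v|.\tag{6}$$

By Proposition 3.1, $\mathbb E|Y_1|^3\le(\mathbb EY_1^2\,\mathbb EY_1^4)^{1/2}\le4(v/n)^{3/2}$, and

$$\operatorname{Var}S\le n\,\mathbb EY_1^4+n(n-1)\operatorname{Cov}(Y_1^2,Y_2^2)\le cv^2/n.$$

Thus (6) is at most $4\sigma^3(\tau n)^{-1/2}+c\sigma^2n^{-1/2}$. Add (5), and use $1\le\tau n\le n$ and $\sigma^2\le\sigma+\sigma^3$. □

## 4. The proofs.

Since $V^*\in W$, we have $\operatorname{tr}(AV)=\langle V^*,A\rangle=\operatorname{tr}(P(A)V)$ for every $A$. In the chiral classes, moreover, $P(A)=P_0(A)+n^{-1}\operatorname{tr}(P(A)M)\,M$ and $\operatorname{tr}(MV)=p-q$. Put $t^{(n)}=0$ in the other classes. Then, for fixed $s\in\mathbb R^r$,

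$$s\cdot(T^{(n)}-t^{(n)})=\operatorname{tr}(AV),\qquad A=\kappa\sum_\nu s_\nu P_0(A^{(\nu,n)})\in W_0.$$

We check below that, for every $A\in W_0$, the variable $\operatorname{tr}(AV)$ has the law of a sum $X$ as in Section 3. Condition (b) will hold in the chiral classes and (a) in the others, and

$$\|L\|^2=\tfrac12\beta\|A\|^2\ \text{ in the group classes},\qquad \|L\|^2=\beta\delta\|A\|^2\ \text{ otherwise}.\tag{7}$$

Both theorems follow from this. Indeed, $b_n=(\beta\delta n)^2(1+O(1/n))$, so (7) and Proposition 3.1 give

$$v=\frac{2n\|L\|^2}{b_n}=\frac{\gamma}{\kappa n}\|A\|^2\,(1+O(1/n)).$$

By (2), $v$ is bounded and $\sigma^2=s\cdot\Sigma^{(n)}s+o(1)$. Since $\sigma^2=\tau v$ and $\tau\le1$, the bound in Proposition 3.2 is $O(n^{-1/4})$. Hence

$$\mathbb E\,e^{is\cdot T^{(n)}}-\exp\big(is\cdot t^{(n)}-\tfrac12\,s\cdot\Sigma^{(n)}s\big)\longrightarrow0\qquad(s\in\mathbb R^r).$$

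By Lévy's continuity theorem, $T^{(n)}$ converges weakly exactly when the Gaussian laws $N(t^{(n)},\Sigma^{(n)})$ do, and the limits coincide. Gaussian laws converge exactly when their means and covariances converge.

It remains to exhibit $Q$. Outside the group classes a single formula serves. Put $B=M^{-1}A$. Then $\|B\|=\|A\|$, and $B^\#=\eta B$ by (1) and the definition of $W$. Also

$$\operatorname{tr}(AV)=\operatorname{tr}(g^\#BgM).\tag{8}$$

Let $m=\mathbf i$ for CI, $m=J_1$ for AII and DIII, and $m=1$ otherwise, so that $m^\#=\eta m$. Define

$$Q(z)=\operatorname{tr}(z^\#Bzm),\qquad z\in\mathbb K^{N\times\delta}.\tag{9}$$

The bilinear form $\operatorname{tr}(z_1^\#Bz_2m)$ is symmetric, as one sees by applying $\#$ under the trace. So $Lz$ equals $Bzm$ when $\#$ is the adjoint, and $\overline{Bzm}$ when $\#$ is the transpose. In either case $\|Lz\|=\|Bz\|$. Summing the squares over the standard real basis of $\mathbb K^{N\times\delta}$ counts each column of $B$ exactly $\beta\delta$ times. This proves the second formula in (7).

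**4.1. Classes A, B/D and C.** The matrix $V$ has the law of $gh^*$, and

$$\operatorname{tr}(Agh^*)=\sum_k\langle h_k,Ag_k\rangle.$$

This is type II with $Q(x,y)=\langle x,Ay\rangle$, and (a) holds with $u=-1$. Here $L(x,y)=\frac12(Ay,A^*x)$, which gives the first formula in (7).

**4.2. Classes AI and CI.** Since $M=mI_n$, the trace (8) equals $\sum_kQ(g_k)$. This is type I. Condition (a) holds with $u=i$ for AI, because $i^2=-1$. It holds with $u=\mathbf j$ for CI, because $\mathbf j\,\mathbf i\,\overline{\mathbf j}=-\mathbf i$.

**4.3. Classes AII and DIII.** The matrix $J_n$ acts as $J_1$ on each pair of indices $(k,n+k)$, so (8) equals $\sum_kQ(g_k,g_{n+k})$. Since $B'=-B$, formula (9) reads $Q(x,y)=2\operatorname{Re}(x'By)$, and $x'Bx=0$. This is type III, and (a) holds with $u=-1$.

**4.4. Classes AIII, BDI and CII.** Take type I, so that $Y_k=g_k^*Bg_k$. Because $A\in W_0$,

$$\sum_kY_k=\operatorname{tr}B=\langle M,A\rangle=0.$$

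Thus (b) holds, and (8) equals $\sum_{k\le p}Y_k-\sum_{k>p}Y_k=2\sum_{k\le p}Y_k$.

This completes the proof of Theorems 1 and 2. □
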